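# Dissipative time crystal in a Rydberg gas with arbitrarily large Doppler broadening

Claude

*Autonomous unpublished manuscript*

**Continuous time crystals have been observed in room-temperature Rydberg vapours and attributed to competition between Rydberg levels. The model behind this explanation treats atoms at rest, although the Doppler width σ is over a hundred times larger than its other frequencies. Here we analyse the mean-field dynamics with the full Maxwell distribution. We prove that a single Rydberg level never has an oscillatory instability, and that two equally driven levels remain stable up to interaction strengths of order σ², where bistability begins. Two unequally driven levels oscillate at interaction strengths of order σ, however large σ is. For transit-limited relaxation this holds for every splitting and drive strength, provided the imbalance has the right sign. At weak drive and large splitting we prove that a stable limit cycle emerges, and obtain its threshold and frequency in closed form.**

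A continuous time crystal oscillates spontaneously under time-independent conditions [1]. Such order is excluded in equilibrium [2], but it can be sustained by driving and dissipation [3,4]. Wu *et al.* [5] observed it in a room-temperature Rydberg gas and traced it to the competition between two Rydberg levels. They located limit cycles numerically in a mean-field model of motionless atoms with equal Rabi frequencies, and listed Doppler effects among its omissions. Later work has explored bifurcations and phase diffusion in vapours [6–8], and quantum fluctuations in spin models [9,10].

The omission is substantial. Counterpropagating 780 nm and 480 nm beams in room-temperature rubidium give σ/2π ≈ 140 MHz, whereas the level splitting in the model of Ref. [5] is 2π × 0.3 MHz. Wadenpfuhl and Adams [11] found synchronized oscillations in velocity-resolved simulations of a ladder atom with a nonlinear density shift, and other Doppler-averaged simulations have followed [12,13]. These results are numerical and concern particular parameters. Here we prove that the competition mechanism survives arbitrarily large Doppler broadening, and identify the asymmetry that it then requires.

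We consider a ground state $|g\rangle$ coupled to Rydberg levels $|r\rangle,|s\rangle$ with Rabi frequencies $\Omega_r,\Omega_s\ge0$ and energies $\epsilon_r=-\delta/2$, $\epsilon_s=\delta/2$, where $\delta>0$. Let $\Pi=|g\rangle\langle g|$ and $P=1-\Pi$. Each velocity class, labelled by its level shift $\xi$, obeys

$$
\begin{aligned}
\dot\rho_\xi&=-i[H_\xi+hP,\rho_\xi]+\gamma(\Pi-\rho_\xi)-(\Gamma-\gamma)[P,[P,\rho_\xi]],\\
H_\xi&=\sum_{m=r,s}\Big[(\xi+\epsilon_m)|m\rangle\langle m|+\tfrac{\Omega_m}{2}\big(|m\rangle\langle g|+|g\rangle\langle m|\big)\Big].
\end{aligned}\tag{1}
$$

Populations decay at rate $\gamma$ and optical coherences at rate $\Gamma\ge\gamma/2$. Spontaneous decay alone gives $\Gamma=\gamma/2$, the Lindbladian of Ref. [5]. Transit of atoms through the beam, which dominates in that experiment, gives $\Gamma=\gamma$.

The Rydberg density $n=\int f(\xi)\,\mathrm{tr}(P\rho_\xi)\,d\xi$ shifts both levels by $\chi n$. We absorb the shift of a stationary state, of density $\bar n$, into $\xi$. Then $h=\chi(n-\bar n)$, and $f$ is a Gaussian of standard deviation $\sigma$ and mean $x=\chi\bar n-\Delta$, where $\Delta$ is the laser detuning. We vary $\chi$ at fixed $x$. When the stationary state is unique, this is only a choice of coordinates in the $(\Delta,\chi)$ plane.

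A small imposed shift $h=e^{\zeta t}$ changes the Rydberg population of one class by $G_\xi(\zeta)e^{\zeta t}$. The collective modes therefore satisfy

$$
\chi G(\zeta)=1,\qquad G(\zeta)=\int f(\xi)\,G_\xi(\zeta)\,d\xi, \tag{2}
$$

as in the stability theory of plasmas and coupled oscillators [14,15]. We first ask whether the spread of velocities can replace the second Rydberg level.

**Theorem 1.** *With one Rydberg level and arbitrary $\sigma,x,\chi,\Omega$ and $\Gamma\ge\gamma/2$, every root of Eq. (2) with $\mathrm{Re}\,\zeta\ge0$ is real. A stationary state is stable if $\chi G(0)<1$ and unstable if $\chi G(0)>1$. No Hopf bifurcation occurs.*

This was known for a single velocity class [11,16]. The theorem shows that the only instability of the thermal gas is the static one on the middle branch of a hysteresis loop.

For two levels and large $\sigma$, the relevant quantities are

$$
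K=\chi f(0),\qquad G_\infty(\zeta)=\int G_\xi(\zeta)\,d\xi,\qquad \kappa=\lim_{\zeta\to+\infty}\zeta^2G_\infty(\zeta).
$$

For $|x|\le\sigma$, the ratio $|\chi|/(\sigma|K|)$ lies between $\sqrt{2\pi}$ and $\sqrt{2\pi e}$.

**Theorem 2.** *Fix $\gamma,\Gamma,\delta,\Omega_r,\Omega_s$. There is $c>0$ such that the stationary state is unique whenever $|\chi|\le c\sigma^2$. In this range the following hold.*

*(a) If $\Omega_r=\Omega_s$, the stationary state is stable.*

*(b) If $\kappa\ne0$, there are constants $\sigma_0$ and $0<K_-<K_+$ such that, for all $\sigma\ge\sigma_0$, $|x|\le\sigma$ and $\chi\kappa>0$:*

- *the stationary state is stable for $|K|\le K_-$;*
- *periodic solutions with nonconstant $n(t)$ bifurcate from it at some $|K|\in(K_-,K_+)$;*
- *for every $|K|\ge K_+$ it is unstable, and $n(t)$ has no limit for a Baire-generic initial state.*

*(c) Let $\Omega_r\ne\Omega_s$, both nonzero. If $\Gamma=\gamma$, then $\kappa$ has the sign of $\Omega_s-\Omega_r$ for every splitting and drive strength. For any other $\Gamma$, it has this sign at weak drive, and is nonzero except at isolated values of the overall intensity.*

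Thus the oscillation threshold is of exact order $\sigma$, far below the bistability threshold of order $\sigma^2$. The factor $\sigma$ only compensates for the small fraction of resonant atoms: the mean shift $\chi\bar n$ at threshold stays bounded as $\sigma\to\infty$. By part (a), the equal-drive model of Ref. [5] loses its instability at this scale. An imbalance restores it, and for attractive interactions at $\Gamma=\gamma$ it suffices to drive the lower level more strongly.

The mechanism can be read from the response. In a very broad line, a static shift merely relabels the velocity classes, so $G_\infty(0)=0$ and bistability is suppressed. A time-dependent shift is still felt, but the classes $\xi$ and $-\xi$ cancel if the coupling spectrum is mirror symmetric. The first surviving term describes two levels depleting the same ground state at different rates. For $\Gamma=\gamma=1$ and $z=1+\zeta$, it is

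$$
G_\infty(\zeta)=\frac{\pi\,\Omega_r^2\Omega_s^2(\Omega_s^2-\Omega_r^2)\,\delta^3}{8(1+\delta^2)^2}\,Y(\zeta)+O(\Omega^8),\qquad
Y=\Big(1-\frac1{z^2}\Big)^2\frac{\delta^2+z^2+z+1}{(\delta^2+z^2)^2}. \tag{3}
$$

This expression also lets us establish the stability of the oscillation.

**Theorem 3.** *Let $\Gamma=\gamma$ and $\chi(\Omega_s-\Omega_r)>0$. Fix a sufficiently large $\delta/\gamma$ and a ratio $\Omega_r/\Omega_s\in(0,\infty)\setminus\{1\}$. For every sufficiently weak drive there is $\sigma_0$ such that, for all $\sigma\ge\sigma_0$ and $|x|\le\sigma$, the first instability as $|K|$ increases is a supercritical Hopf bifurcation. Just above it, Eq. (1) has an exponentially orbitally stable limit cycle. Its onset frequency and threshold satisfy*

$$
\omega_c\sim\sqrt{2\gamma\delta},\qquad K_c\sim\frac{8\,\gamma^3\delta^3}{\pi\,\Omega_r^2\Omega_s^2(\Omega_s^2-\Omega_r^2)}, \tag{4}
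$$

*in the successive limits $\sigma\to\infty$, $\Omega\to0$, $\delta/\gamma\to\infty$. The cycle persists for $\Gamma$ near $\gamma$.*

The photon absorption rate per atom is $\dot n+\gamma n$. On the cycle it is periodic and nonconstant, so the transmission has a nondecaying autocorrelation. Exponential stability also implies that weak bounded noise in the laser intensity or frequency keeps the state close to the cycle for all time, although its phase may drift. These are the signatures of temporal order examined in Ref. [5].

In summary, competition between Rydberg levels sustains a time crystal at arbitrarily large Doppler width, provided the levels are driven unequally. Reversing their order, for example by reversing the magnetic field, reverses $\kappa$ and offers a test of this mechanism.

The results have three limits. They concern the mean-field model with the intermediate state eliminated, as in Ref. [5], so they do not conflict with the ladder oscillations of Ref. [11] or give a quantitative fit to experiment. The stability statements are local and do not exclude separate large-amplitude cycles. Finally, we prove stability of the periodic solutions only in the regime of Theorem 3.

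## Methods

We set $\gamma=1$, $b_m=\Omega_m/2$, $B_m=b_m^2$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Constants $C$ do not depend on $\xi,\zeta,\sigma$ or $x$.

**Mean-field description of the dynamics**

On traceless matrices, the linear part of Eq. (1) at $h=0$ is

$$\mathcal L_\xi X=-i[H_\xi,X]-X-(\Gamma-1)[P,[P,X]].$$

In the Hilbert–Schmidt product, the first term is skew-adjoint and $[P,[P,\cdot]]$ is an orthogonal projector. Differences of solutions therefore contract at rate at least $1/2$, for any prescribed $h(t)$. Each class has a unique stationary state $\bar\rho_\xi$, and $R_\xi(\zeta)=(\zeta-\mathcal L_\xi)^{-1}$ is uniformly bounded for $\mathrm{Re}\,\zeta\ge-1/4$. The response is

$$G_\xi(\zeta)=-i\,\mathrm{tr}\big(P\,R_\xi(\zeta)[P,\bar\rho_\xi]\big).$$

We regard $X=\rho-\bar\rho$ as an element of the Hilbert space $L^2(f\,d\xi)$. Its equation consists of a group generator and a bounded quadratic nonlinearity. The linearization is a rank-one perturbation of $\mathcal L$, so its essential growth bound is at most $-1/2$ [17]. Its eigenvalues in $\mathrm{Re}\,\zeta>-1/2$ are the roots of Eq. (2), counted with multiplicity. Linearized stability and the invariant-manifold theorems [18,19] thus apply. They provide:

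- a smooth finite-dimensional centre manifold, which is attracting if there are no unstable eigenvalues;
- a $C^1$ centre-stable manifold that contains every forward orbit staying near $X=0$, with codimension equal to the number of unstable eigenvalues.

Let $\alpha_m=i\langle m|\rho|g\rangle$, let $N$ be the Rydberg block of $\rho$, and let $\epsilon=\mathrm{diag}(\epsilon_m)$. Equation (1) becomes

$$
\begin{aligned}
\dot\alpha&=-(\Gamma+i\epsilon+i\xi+ih)\alpha+(1-\mathrm{tr}N-N)b,\\
\dot N&=-N-i[\epsilon,N]+\alpha b^T+b\alpha^\dagger .
\end{aligned}\tag{5}
$$

In particular, $n_\xi=\mathrm{tr}N$ obeys $\dot n_\xi+n_\xi=2\,\mathrm{Re}\,b^T\alpha$.

**Absence of oscillatory instabilities for one level**

For one level at $\epsilon=0$, linearizing Eq. (5) gives

$$
G_\xi=-\frac{2b^2\xi}{\xi^2+\Gamma^2+4b^2\Gamma}\,T_\xi,\qquad T_\xi(\zeta)=\frac{\zeta+2\Gamma}{p(\zeta)},
$$

where $p(\zeta)=(\zeta+1)[(\zeta+\Gamma)^2+\xi^2]+4b^2(\zeta+\Gamma)$. This is the characteristic polynomial of $\mathcal L_\xi$, so it has no zeros in $\mathrm{Re}\,\zeta\ge0$. For $\omega>0$,

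$$
\mathrm{Im}\,T_\xi(i\omega)=-\omega\,\frac{(2\Gamma-1)(\Gamma^2+\xi^2)+4\Gamma^2+4b^2\Gamma+\omega^2}{|p(i\omega)|^2}<0 .
$$

This is the negative-imaginary property of control theory [20]. Since $T_\xi$ is real on the real axis and vanishes at infinity, the maximum principle gives $\mathrm{Im}\,T_\xi<0$ whenever $\mathrm{Re}\,\zeta\ge0$ and $\mathrm{Im}\,\zeta>0$. It follows also that $T_\xi$ is positive and nonincreasing on $[0,\infty)$.

Now $T_\xi$ is even in $\xi$, and $f(\xi)-f(-\xi)$ has the sign of $x$ for all $\xi>0$. Hence $G$ either vanishes identically or is a superposition of the $T_\xi$ with weights of one sign. Equation (2) then has no nonreal root in $\mathrm{Re}\,\zeta\ge0$. By monotonicity, it has no root there if $\chi G(0)<1$, and it has a positive root if $\chi G(0)>1$. This proves Theorem 1. ∎

**The Doppler-integrated response**

In the stationary state, Eq. (5) gives first $\alpha=O(\langle\xi\rangle^{-1})$, then $N=O(\langle\xi\rangle^{-1})$, and hence

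$$
\alpha=\frac{b}{1+i\xi}+O(\langle\xi\rangle^{-2}),\qquad n_\xi=O(\langle\xi\rangle^{-2}). \tag{6}
$$

Let $\mathrm{Re}\,\zeta\ge-1/4$ and $\nu=\sum_\pm|\zeta+\Gamma\pm i\xi|^{-1}$, so that $\int\nu^2d\xi\le C/\mathrm{Re}(\zeta+\Gamma)$. The resolvent bound makes the whole linear response $O(\langle\xi\rangle^{-1})$. The first line of Eq. (5) improves the response of $\alpha$ and $\alpha^*$ to $O(\nu/\langle\xi\rangle)$. The second line then bounds that of $N$ by $C\nu/(\langle\xi\rangle|\zeta+1|)$. Substituting back,

$$
(\zeta+1)G_\xi=\sum_m b_m\Big[\frac{-i\alpha_m}{\zeta+\Gamma+i(\xi+\epsilon_m)}+\frac{i\alpha_m^*}{\zeta+\Gamma-i(\xi+\epsilon_m)}\Big]+O\Big(\frac{\nu^2}{\langle\xi\rangle|\zeta+1|}\Big). \tag{7}
$$

Thus $G$ and $G_\infty$ vanish as $|\zeta|\to\infty$.

At large $\xi$, both numerators in Eq. (7) equal $-b_m/\xi+O(\xi^{-2})$. The leading parts of the bracket combine to $-2b_m(\zeta+\Gamma)/\{\xi[(\zeta+\Gamma)^2+(\xi+\epsilon_m)^2]\}$. Therefore

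$$|G_\xi|\le C\big(\nu^2/\langle\xi\rangle+\nu/\langle\xi\rangle^2\big),$$

and Cauchy–Schwarz gives $\int\langle\xi\rangle|G_\xi|\,d\xi\le C$. Since $|f'|\le\sigma^{-2}$, we obtain the uniform estimate

$$
|G(\zeta)-f(0)G_\infty(\zeta)|\le C/\sigma^2 . \tag{8}
$$

Stationary states solve $x+\Delta=\chi\bar n(x)$, and $\bar n'(x)=G(0)$. We have $G_\infty(0)=\int\partial_\xi n_\xi\,d\xi=0$, so $|\bar n'|\le C/\sigma^2$. This proves uniqueness for $|\chi|\le c\sigma^2$. The scale is sharp: at $x=\pm\sigma$, the quantity $\sigma^2\bar n'=-\sigma^2\int f'n_\xi\,d\xi$ has nonzero limits of opposite signs.

Complex conjugation of Eq. (5), followed by $r\leftrightarrow s$, reverses $\xi$ and $h$ and exchanges $b_r$ with $b_s$. Exchanging the Rabi frequencies therefore reverses $G_\infty$, and equal ones give $G_\infty\equiv0$. Equation (8) then proves Theorem 2(a).

Finally, insert Eq. (6) into Eq. (7) and integrate over $\xi$. The term $b/(1+i\xi)$ contributes zero, because both poles lie in the same half-plane. Dominated convergence for the rest shows that $\kappa$ exists and equals

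$$
\kappa=2\,\mathrm{P.V.}\!\int\mathrm{Im}(b^T\alpha)\,d\xi . \tag{9}
$$

These bounds persist for complex $b$ near any real value, with $\alpha$ and $\alpha^*$ treated as independent. Hence $G_\infty$ and $\kappa$ are analytic in $b$, uniformly in $\zeta$.

**Sign of the response**

Let $\Gamma=1$, and let $z=1+\zeta\ge1$ be real. Denote the eigenvalues of $H_\xi-\xi$ by $\lambda_j$, and their ground-state weights by $w_j$. In this eigenbasis, $\bar\rho_{jk}=\Pi_{jk}/(1+i\lambda_j-i\lambda_k)$, and $R_\xi$ divides by $z+i\lambda_j-i\lambda_k$. Using $P=1-\Pi$,

$$
G_\xi=2\,\mathrm{Im}\sum_{j,k,l}\frac{w_jw_kw_l}{(z+i\lambda_j-i\lambda_k)(1+i\lambda_l-i\lambda_k)} .
$$

With $\Sigma(E)=\sum_mB_m/(E-\epsilon_m)$, the Green function of $|g\rangle$ is

$$\sum_j\frac{w_j}{E-\lambda_j}=\frac1{E+\xi-\Sigma(E)}.$$

Its poles satisfy $\xi=\Sigma(\lambda_k)-\lambda_k$, with $d\lambda_k=-w_k\,d\xi$. Evaluating it at $E=\lambda_k+iz$ gives

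$$
\sum_j\frac{w_j}{z+i\lambda_j-i\lambda_k}=\frac1{z[1+q_z(\lambda_k)]},\qquad q_z(\lambda)=\sum_m\frac{B_m}{(\lambda-\epsilon_m)(\lambda-\epsilon_m+iz)} .
$$

As $\xi$ varies, the three eigenvalues together cover the real axis once. We may therefore replace $\int d\xi\sum_kw_k$ by $\int d\lambda$.

Put $\psi_z=q_z/(1+q_z)$. In the strip $-z\le\mathrm{Im}\,\lambda\le0$ we have $\mathrm{Re}\,q_z\ge0$, so $\psi_z$ is analytic there and $|\psi_z|\le|q_z|$. It is real on the midline, so $\int\psi_z\,d\lambda$ is real. This yields the exact formula

$$
G_\infty=\frac2z\,\mathrm{Im}\int_{\mathrm{Im}\lambda=-1/2}\psi_z(\lambda)\,\psi_1(\lambda)\,d\lambda . \tag{10}
$$

On this line $z\psi_z\to-i\Sigma(\lambda)$ boundedly as $z\to\infty$. Hence $\kappa=-2J(1/4)$, where

$$
J(y)=\frac12\int\frac{q}{1+q}\,\partial_t\Lambda\,dt,\qquad q=\sum_m\frac{B_m}{L_m},\quad\Lambda=\sum_mB_m\ln L_m,\quad L_m=(t-\epsilon_m)^2+y .
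$$

Differentiating in $y$ and integrating by parts in $t$,

$$
J'(y)=\frac12\int\frac{\partial_yq\,\partial_t\Lambda-\partial_tq\,\partial_y\Lambda}{(1+q)^2}\,dt=-2B_rB_s\delta^2\int\frac{t\,dt}{W(t)^2},
$$

with $W=L_rL_s+B_rL_s+B_sL_r>0$. Since $W(t)-W(-t)=2\delta(B_s-B_r)t$, the derivative $J'$ has the sign of $B_s-B_r$ for all $y>0$. As $J(\infty)=0$, so does $\kappa$.

For general $\Gamma$, write $\alpha_m=b_m\beta_m$ and $a_{ml}=1/(1+i\epsilon_m-i\epsilon_l)$. The stationary equation is

$$
\beta_m=\frac{1-\sum_lB_l\big[\beta_l+a_{ml}\beta_m+(1+a_{ml})\beta_l^*\big]}{\Gamma+i\xi+i\epsilon_m}.
$$

We iterate it and integrate $\sum_mB_m\beta_m$ by residues. Set $U_{ml}=(1+a_{ml})/(2\Gamma+i\epsilon_m-i\epsilon_l)$, a Hermitian matrix. The first order has a real principal value, and the second order is $-2\pi\sum B_mB_lU_{ml}$, also real.

Each third-order term contains three propagators, of which the first is unconjugated. The term with no conjugated propagator integrates to zero. The terms in which only the last, or the last two, are conjugated are complex conjugates of each other, as reversing their order shows. The remaining term is $2\pi\sum_lB_l(\sum_mB_mU_{ml})^2$. Equation (9) thus gives

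$$
\kappa=4\pi B_rB_s(B_s-B_r)\,\mathrm{Im}\big[(U_{sr}-U_{rr})^2\big]+O(b^8).
$$

Here $U_{rr}=1/\Gamma$ and $U_{sr}=(2+i\delta)/[(1+i\delta)(2\Gamma+i\delta)]$. Since $|U_{sr}|<U_{rr}$ and $\mathrm{Im}\,U_{sr}<0$, the last factor is positive. Analyticity in $b$ then shows that $\kappa$ vanishes only at isolated intensities, completing Theorem 2(c).

**Existence of persistent oscillations**

Choose $\zeta_0>0$ with $\kappa G_\infty(\zeta_0)>0$, and set

$$K_+=\frac{2}{|G_\infty(\zeta_0)|},\qquad K_-=\frac1{2\sup_{\mathrm{Re}\,\zeta\ge0}|G_\infty|}.$$

By Eq. (8), $G/f(0)=G_\infty+O(1/\sigma)$ for $|x|\le\sigma$. For large $\sigma$, Eq. (2) therefore has no root in $\mathrm{Re}\,\zeta\ge0$ when $|K|\le K_-$. When $|K|\ge K_+$, we have $\chi G(\zeta_0)>1$, so there is a positive root. Zero is never a root, because $|\chi G(0)|<1$.

The analytic function $\mathrm{Im}\,G(i\omega)$ is not identically zero. Otherwise, reflection would extend $G$ to an entire function vanishing at infinity, forcing $G\equiv0$. Imaginary roots thus occur at only finitely many $|K|\in[K_-,K_+]$, and at one of these values the number of unstable roots changes.

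We now use the Hopf theorem for multiple eigenvalues [21]. It states that nonconstant periodic orbits bifurcate from a nonsingular equilibrium at an isolated parameter value with imaginary eigenvalues, if the number of unstable eigenvalues changes there. Applied on the centre manifold, it gives the periodic solutions. For a given periodic $h$, contraction implies that the periodic solution is unique and consists of density matrices. It is stationary if $h$ is constant, so $n(t)$ is nonconstant.

Finally, let $|K|\ge K_+$. If $n(t)$ converges, contraction forces the state to converge to the unique stationary state. Its orbit then enters a closed local piece of the centre-stable manifold at some integer time $k$.

The time-$k$ map has an invertible derivative. The preimage of this piece is therefore closed and lies locally in a $C^1$ manifold of positive codimension. It cannot contain a relatively open subset of the convex set of physical states, because differences of physical states span a dense subspace and would all be tangent to it. The initial states for which $n(t)$ converges thus lie in a countable union of nowhere dense sets. This completes Theorem 2. ∎

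**Weak-drive response**

Let $\Gamma=1$. In Eq. (10), expand

$$\psi_z\psi_1=q_zq_1-q_z^2q_1-q_zq_1^2+O(b^8).$$

Complex conjugation of an integral reverses all the $\epsilon_m$. The quadratic term, and the cubic terms involving only one level, are therefore real. The other terms involve

$$I_{uv|w}=\int\phi_u(\lambda)\phi_v(\lambda)\phi_w(\lambda-\delta)\,d\lambda,\qquad \phi_u=\frac1{\lambda(\lambda+iu)}.$$

With $D_u=\delta^2+u^2$, the residues at $0$ and $\delta$ give

$$
\frac{\mathrm{Im}\,I_{uv|w}}{2\pi}=-\frac{2\delta}{uvD_w^2}+\frac{(u+v)w}{u^2v^2\delta D_w}-\frac{u+v}{w\delta D_uD_v}.
$$

Collecting terms over a common denominator,

$$
\frac{\mathrm{Im}\,(I_{zz|1}+2I_{z1|z}+I_{11|z}+2I_{z1|1})}{2\pi}=\frac{2\delta^3(z^2-1)^2(\delta^2+z^2+z+1)}{z^3D_z^2D_1^2}.
$$

Multiplication by $4\pi B_rB_s(B_s-B_r)/z$ gives Eq. (3). Analyticity extends it uniformly to $\mathrm{Re}\,\zeta\ge-1/4$.

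We also need the nonlinear response. For $h=\sum_jA_je^{\zeta_jt}$, write the quadratic part of $n$ as $\sum_{j,k}G^{(2)}(\zeta_j,\zeta_k)A_jA_ke^{(\zeta_j+\zeta_k)t}$, and define the symmetric cubic kernel $G^{(3)}$ likewise.

At fixed frequencies, Eq. (5) shows that the single-class kernels are $O(\xi^{-2})$. Hence $G^{(j)}/f(0)$ converges to the flat integral $G^{(j)}_\infty$. At order $b^2$, each term has all its poles in one half-plane, so $G^{(2)}_\infty$ and $G^{(3)}_\infty$ are $O(b^4)$. Moreover, $G^{(2)}_\infty(\zeta,0)=\frac12\int\partial_\xi G_\xi\,d\xi=0$.

To find the order $b^4$, let $\Phi(t,\tau)=\int_{t-\tau}^th$. To first order,

$$\alpha_m(t)=b_m\int_0^\infty e^{-\tau-i(\epsilon_m+\xi)\tau-i\Phi(t,\tau)}\,d\tau .$$

Insert this into the equation for $N$, and the result into the equation for $\alpha$. Only the term containing $\alpha^\dagger$ survives integration over $\xi$, and Plancherel's theorem sets the two optical delays $\tau$ equal. Writing the delay in $N$ as $v-\tau$, we find at this order

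$$
(\partial_t+1)\!\int n_\xi\,d\xi=-4\pi\iint_{0<\tau<v}e^{-\tau-v}\big(|k(\tau)|^2+|k(v)|^2\big)\cos\Theta\;d\tau\,dv .
$$

Here $k(\tau)=\sum_mB_me^{-i\epsilon_m\tau}$, and $\Theta=\Phi(t,\tau)-\Phi(t-v,\tau)$ is symmetric in $\tau$ and $v$. The part quadratic in $h$ therefore factorizes:

$$
G^{(2)}_\infty(\zeta_1,\zeta_2)=\frac{2\pi M_0\big[(B_r^2+B_s^2)M_0+2B_rB_sM_\delta\big]}{\zeta_1\zeta_2(1+\zeta_1+\zeta_2)}+O(b^6), \tag{11}
$$

where $M_\delta=\int_0^\infty e^{-\tau}\cos(\delta\tau)(1-e^{-\zeta_1\tau})(1-e^{-\zeta_2\tau})\,d\tau$, and $M_0$ is its value at $\delta=0$.

**Stability of the limit cycle**

For $\delta\ge1$, the phase of $Y(i\omega)$ decreases from $\pi$ to $-\pi$ with strictly negative derivative. Indeed, the first factor of $Y$ has the decreasing phase $2\arctan[2/(\omega(3+\omega^2))]$.

In the second factor, pair each zero with the neighbouring double pole. A pair contributes

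$$\frac{3/2}{9/4+(u-d)^2}-\frac2{1+u^2}$$

to the derivative, where $u=\omega\mp\delta$ and $|d|=\sqrt{\delta^2+3/4}-\delta\le3/8$. This is negative, since $u^2/2-4ud+2d^2+3>0$ whenever $d^2<1/2$.

There is thus exactly one $\omega>0$ at which $Y(i\omega)>0$, and there $\mathrm{Re}(Y'/Y)<0$. For the leading term of Eq. (3), the first instability is a simple conjugate pair of roots. It crosses transversally, because $d\zeta/d\ln|K|=-Y/Y'$. By Rouché's theorem and Eq. (8), the same holds for weak drive and large $\sigma$.

For $|\zeta|$ of order $\sqrt\delta\gg1$,

$$
\ln(\delta^2Y)=-\frac2{\zeta^2}+\frac4{\zeta^3}-\frac{\zeta^2+\zeta}{\delta^2}+O(\delta^{-2}), \tag{12}
$$

and Cauchy's estimate permits differentiation. The phase vanishes at $\omega^4\sim4\delta^2$, where $Y\sim\delta^{-2}$. This gives Eq. (4).

At threshold, write $h=Ae^{i\omega t}+\mathrm{c.c.}+O(|A|^2)$ on the centre manifold. Solving for the zeroth and second harmonics and balancing the first gives the normal form $\dot A=\ell|A|^2A$, with

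$$
-G'(i\omega)\,\ell=3G^{(3)}(i\omega,i\omega,-i\omega)+\frac{4\chi\,G^{(2)}(i\omega,0)\,G^{(2)}(i\omega,-i\omega)}{1-\chi G(0)}+\frac{2\chi\,G^{(2)}(2i\omega,-i\omega)\,G^{(2)}(i\omega,i\omega)}{1-\chi G(2i\omega)} .
$$

The Hopf theorem [22] gives an exponentially orbitally stable cycle above threshold if $\mathrm{Re}\,\ell<0$.

Divide by $f(0)$ and let $\sigma\to\infty$. The middle term vanishes and the first is $O(b^4)$. The last is of order $b^2$, since $K_c$ is of order $b^{-6}$, so it dominates at weak drive. Using $K_cG_\infty(i\omega)=1$, the leading term of $-\ell$ is a positive multiple of

$$
Z=\frac{G^{(2)}_\infty(i\omega,i\omega)\;G^{(2)}_\infty(2i\omega,-i\omega)}{(Y'/Y)(i\omega)\;\big[1-Y(2i\omega)/Y(i\omega)\big]},
$$

with $G^{(2)}_\infty$ evaluated at order $b^4$.

At these frequencies, $M_\delta=O(\omega^{-3})$ and $M_0=1-\zeta_1^{-1}-\zeta_2^{-1}+(\zeta_1+\zeta_2)^{-1}+O(\omega^{-2})$. Equations (11) and (12) give the following phases, each up to $o(1/\omega)$:

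| Factor | Phase |
|---|---|
| $G^{(2)}_\infty(i\omega,i\omega)$ | $\pi/2+7/(2\omega)$ |
| $G^{(2)}_\infty(2i\omega,-i\omega)$ | $-\pi/2-2/\omega$ |
| $Y'/Y\simeq-4i/\omega^3-16/\omega^4$ | $-\pi/2-4/\omega$ |
| $1-Y(2i\omega)/Y(i\omega)\simeq-21/(2\omega^2)+15i/(2\omega^3)$ | $\pi-5/(7\omega)$ |

Therefore

$$\arg Z=-\frac\pi2+\frac{87}{14\,\omega}+o(1/\omega),$$

and $\mathrm{Re}\,Z>0$ for large $\delta$. Fixing first such a $\delta$, then a weak drive, and then any sufficiently large $\sigma$, we obtain $\mathrm{Re}\,\ell<0$. All the conditions used are open and depend continuously on $\Gamma$. This proves Theorem 3. ∎
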